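\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Haar shifts on martingale $H^1$ and BMO via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conde Alonso and Wagner proved that $L^2$-bounded Haar shifts with respect to a balanced measure are bounded on martingale $H^1$ and $\BMO$. We give a short self-contained proof in every dimension. The $H^1$ estimate is one application of Jensen's inequality followed by a telescoping sum. It needs no atoms, duality or stopping times, and its constant has the optimal order in the complexity when each generation of the shift is normalized by the Schur test.
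\end{abstract}

\maketitle

\section{The theorem}

Let $\D=\bigcup_{k\in\Z}\D_k$ be a dyadic system in $\R^n$, where $\D_k$ consists of the cubes of side $2^{-k}$. Write $\widehat Q$ for the parent of $Q$, and $\D_r(Q)$ for its descendants $r$ generations down. A \emph{quadrant} is the union of all ancestors of a cube. As in \cite{CW}, $\mu$ is a Borel measure with $0<\mu(Q)<\infty$ for all $Q\in\D$, and quadrants have infinite measure. (Section~\ref{finite} removes the last assumption.) All integrals and norms are taken with respect to $\mu$. For locally integrable $f$, let $f_Q$ be its average over $Q$, and put
\[
E_kf=\sum_{Q\in\D_k}f_Q\one_Q,\qquad
\Delta_k=E_k-E_{k-1},\qquad
Sf=\Big(\sum_{k\in\Z}|\Delta_kf|^2\Big)^{1/2},
\]
\[
\|f\|_{H^1}=\|Sf\|_1,\qquad
\|f\|_{\BMO}=\sup_{Q\in\D}\frac1{\mu(Q)}\int_Q|f-f_{\widehat Q}|.
\]
Here $H^1$ is the Banach space of $f\in L^1$ with $Sf\in L^1$. The space $\BMO$ is taken modulo functions that are constant on each quadrant, that is, functions with all $\Delta_kf=0$.

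For each $Q$, fix a real orthonormal basis $\HH_Q$ of the functions that are supported on $Q$, are constant on its children, and have mean zero. These are the Haar functions. The measure is \emph{balanced} if there is $B<\infty$ such that
\begin{equation}\label{bal}
\|h\|_1\|h'\|_\infty\le B\qquad(h\in\HH_Q,\ h'\in\HH_{Q'})
\end{equation}
whenever one of $Q,Q'$ is a child of the other. A \emph{Haar shift of complexity} $(r,s)$, where $r,s\ge0$, is an operator $T=\sum_{k\in\Z}T_k$ with
\begin{equation}\label{shift}
T_kf=\sum_{Q\in\D_k}\ \sum_{\substack{R\in\D_r(Q)\\R'\in\D_s(Q)}}\
\sum_{\substack{h\in\HH_R\\h'\in\HH_{R'}}}c_{h,h'}\langle f,h\rangle h'.
\end{equation}
Let $K_k(x,y)=\sum c_{h,h'}h(y)h'(x)$ be the kernel of $T_k$. Let $M\in[0,\infty]$ be the least constant such that
\begin{equation}\label{schur}
\sup_x\int|K_k(x,y)|\,d\mu(y)\le M,\qquad
\sup_y\int|K_k(x,y)|\,d\mu(x)\le M\qquad(k\in\Z).
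\end{equation}
We prove the main theorem of Conde Alonso and Wagner \cite[Theorem A]{CW}, with explicit constants added.

\begin{theorem}\label{main}
Let $\mu$ be balanced, and let $T$ be a Haar shift of complexity $(r,s)$ that is bounded on $L^2$. Then $M\le(2^nB)^{r+s+2}\|T\|_{L^2\to L^2}$, and $T$ extends to bounded operators on $H^1$ and on $\BMO$, with
\[
\text{\rm(i)}\ \ \|Tf\|_{H^1}\le(1+\sqrt{r+1}\,)\,M\|f\|_{H^1},\qquad
\text{\rm(ii)}\ \ \|Tf\|_{\BMO}\le\sqrt{s+101}\;M\|f\|_{\BMO}.
\]
\end{theorem}

\subsection*{Previous work}
The balanced condition is due to L\'opez-S\'anchez, Martell and Parcet \cite{LMP}, who proved the weak $(1,1)$ and $L^p$ bounds. Sparse and weighted bounds were obtained in \cite{CPW,BBDPW,GL}.

The simplest proofs of Theorem~\ref{main} that I know of are those of \cite{CW}, which are written out for $n=1$. There the $\BMO$ bound comes from orthogonality and the John--Nirenberg inequality. The $H^1$ bound is the harder half. It is proved by invoking the atomic block decomposition of Conde-Alonso and Parcet \cite{CP}, splitting the action of $T$ on each subatom into near and far parts, and counting scales. One can also pass between the two bounds by the duality theorem $(H^1)^*=\BMO$. Either route to (i) rests on a structure theorem for $H^1$ over a non-regular filtration.

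\subsection*{What is new}
We show that no structure theorem is needed. Section~\ref{hardy} proves (i) for an arbitrary $f$ directly from the definition of the norm. It applies Jensen's inequality to the function $\sqrt{a^2+t^2}-a$, where $a$ is a partial square function of $f$.

Telescoping with this function is a known device. It belongs to Bourgain's iteration method \cite{B}, which gives a short proof of L\'epingle's inequality \cite{L}; see \cite[\S2]{Mu} and \cite[\S6]{RW}. The new observation is that the balanced condition supplies precisely the convexity inequality that this device requires. No result from those papers is used.

Part (ii) follows from the same convexity inequality, applied to $t^2$. Here the splitting of scales is that of \cite[Theorem 1.2]{CW}. We also define $T$ on all of $\BMO$, a step that is only sketched there, and we prove the case of the John--Nirenberg inequality that we need. Apart from elementary measure theory, we take for granted only that $H^1$ is a Banach space, and we use this only to sum a Cauchy series.

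The whole proof is in Sections~\ref{one}--\ref{bmo}. Section~\ref{extra} contains complements: the order $\sqrt{r+1}$ in (i) is optimal, and the Lipschitz estimate \cite[Theorem B]{CW} also has a short telescoping proof, which covers the case $q=1$ left open there.

\section{The convexity inequality}\label{one}

Every Haar function satisfies $1=\|h\|_2^2\le\|h\|_1\|h\|_\infty$. Hence, as noted in \cite[\S2]{BBDPW}, condition \eqref{bal} multiplies along a walk made of parent--child steps:
\[
\|h_0\|_1\|h_L\|_\infty\le\prod_{i=1}^L\|h_{i-1}\|_1\|h_i\|_\infty\le B^L,
\]
where $h_i$ is any Haar function of the $i$-th cube of the walk. The cubes $R,R'$ in \eqref{shift} are joined through $\widehat Q$ by a walk of $r+s+2$ steps. So every pair $h,h'$ in \eqref{shift} satisfies
\begin{equation}\label{chain}
\|h\|_1\|h'\|_\infty\le B^{r+s+2},\qquad
\|h\|_\infty\|h'\|_1\le B^{r+s+2}.
\end{equation}
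Each $Q$ contributes at most $2^{n(r+s+2)}$ pairs, and $|c_{h,h'}|=|\langle Th,h'\rangle|\le\|T\|_{L^2\to L^2}$. This gives the stated bound on $M$. The proof of Theorem~\ref{main} makes no further use of balance. Dividing $T$ by $M$, \emph{we assume from now on that $M=1$}.

From \eqref{shift} we read off that
\begin{equation}\label{levels}
T_kf=T_k\Delta_{k+r+1}f=\Delta_{k+s+1}T_kf .
\end{equation}
Also, $K_k(x,y)=0$ unless $x$ and $y$ lie in the same cube of $\D_k$. So for $x\in Q\in\D_k$,
\begin{equation}\label{point}
|T_kf(x)|\le\int_Q|K_k(x,y)|\,|\Delta_{k+r+1}f(y)|\,d\mu(y)\le\sup_Q|\Delta_{k+r+1}f|.
\end{equation}
Let $\varphi$ be convex and increasing on $[0,\infty)$, with $\varphi(0)=0$. The measure $|K_k(x,y)|\,d\mu(y)$ has mass at most $1$, so Jensen's inequality gives
\[
\varphi(|T_kf(x)|)\le\int_Q|K_k(x,y)|\,\varphi(|\Delta_{k+r+1}f(y)|)\,d\mu(y).
\]
Integrating in $x$ and using the second half of \eqref{schur}, we obtain
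\begin{equation}\label{J}
\int_Q\varphi(|T_kf|)\le\int_Q\varphi(|\Delta_{k+r+1}f|)\qquad(Q\in\D_k).
\tag{J}
\end{equation}

\section{The $H^1$ bound}\label{hardy}

Let $f\in H^1$, put $N=r+1$, and define
\[
a_k=\big(|\Delta_kf|^2+|\Delta_{k-N}f|^2+|\Delta_{k-2N}f|^2+\cdots\big)^{1/2}\le Sf.
\]
On each $Q\in\D_k$ the function $a_k$ is a finite constant. Apply \eqref{J} on $Q$ with $\varphi(t)=\sqrt{a_k^2+t^2}-a_k$, and sum over $Q\in\D_k$:
\begin{equation}\label{step}
\int\Big(\sqrt{a_k^2+|T_kf|^2}-a_k\Big)\le\int(a_{k+N}-a_k).
\end{equation}
Now sum \eqref{step} over $|k|\le m$. The integrands on the right telescope, and Cauchy--Schwarz gives
\[
\sum_{|k|\le m}(a_{k+N}-a_k)\le\sum_{i=1}^Na_{m+i}
\le\sqrt N\Big(\sum_{i=1}^Na_{m+i}^2\Big)^{1/2}\le\sqrt N\,Sf.
\]
For the left side, put $G=(\sum_{|k|\le m}|T_kf|^2)^{1/2}$. Since $a_k\le Sf$ and $|T_kf|\le G$, the integrands on the left add up to
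\[
\sum_{|k|\le m}\frac{|T_kf|^2}{\sqrt{a_k^2+|T_kf|^2}+a_k}
\ge\frac{G^2}{\sqrt{(Sf)^2+G^2}+Sf}
=\sqrt{(Sf)^2+G^2}-Sf\ge G-Sf,
\]
where $0/0=0$. Thus $\int G\le(1+\sqrt N)\int Sf$. Letting $m\to\infty$,
\begin{equation}\label{H1}
\Big\|\Big(\sum_{k\in\Z}|T_kf|^2\Big)^{1/2}\Big\|_1\le(1+\sqrt{r+1}\,)\|f\|_{H^1}.
\end{equation}

By \eqref{levels}, a finite sum $\sum_{k\in F}T_kf$ has square function $(\sum_{k\in F}|T_kf|^2)^{1/2}$. So by \eqref{H1} and dominated convergence, the series $Tf=\sum_kT_kf$ is Cauchy in $H^1$, and its sum satisfies (i). If $f$ also lies in $L^2$, the sums in $H^1$ and in $L^2$ have the same martingale differences, so they coincide. \qed

\section{The BMO bound}\label{bmo}

The adjoint of $T$ is a shift of complexity $(s,r)$, so a reader who grants $(H^1)^*=\BMO$ already has boundedness on $\BMO$. Here is a proof without duality.

Let $\|f\|_{\BMO}\le1$. Then $|\Delta_jf|\le1$ for all $j$, and so $|T_kf|\le1$ by \eqref{point}. We use the $L^2$ case of the John--Nirenberg inequality, which is proved at the end of this section:
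\begin{equation}\label{JN}
\sum_{j>m}\int_P|\Delta_jf|^2\le100\,\mu(P)\qquad(P\in\D_m).
\end{equation}
Fix $P\in\D_m$. Use $|T_kf|\le1$ for $k<m$, and \eqref{J} with $\varphi(t)=t^2$ for $k\ge m$. This gives
\begin{equation}\label{carleson}
\sum_{k\ge m-s-1}\int_P|T_kf|^2
\le(s+1)\mu(P)+\sum_{k\ge m}\int_P|\Delta_{k+r+1}f|^2
\le(s+101)\mu(P).
\end{equation}
By \eqref{levels}, the functions $T_kf$ in this sum are martingale differences of distinct levels $\ge m$. They are therefore orthogonal in $L^2(P)$.

To define $Tf$ on a quadrant, fix a point $x_0$ in it and set
\begin{equation}\label{def}
Tf=\sum_{k\ge0}T_kf+\sum_{k<0}\big(T_kf-T_kf(x_0)\big).
\end{equation}
On each cube $P$ of the quadrant, the first series converges in $L^2(P)$ by \eqref{carleson}. The second is a finite sum on $P$, because $T_kf$ is constant on cubes of $\D_{k+s+1}$ and some ancestor of $P$ contains $x_0$. Hence $\Delta_{k+s+1}Tf=T_kf$ for all $k$. It follows that \eqref{def} is well defined modulo constants on quadrants, and that it agrees in this sense with the original operator when $f\in L^2$.

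For $P\in\D_m$, the function $T_kf$ is constant on $\widehat P$ if $k<m-s-1$, and has mean zero on $\widehat P$ otherwise. So
\begin{equation}\label{osc}
Tf-(Tf)_{\widehat P}=\sum_{k\ge m-s-1}T_kf\qquad\text{on }P.
\end{equation}
Cauchy--Schwarz, orthogonality and \eqref{carleson} now give (ii).

\begin{proof}[Proof of \eqref{JN}]
This is the classical stopping argument \cite{JN,G}. Fix $\ell$ and put $g=E_\ell f$. By orthogonality it suffices to show that
\[
\|g-f_P\|_{L^2(P)}\le10\,\mu(P)^{1/2}\qquad(P\in\D_m,\ m\le\ell).
\]
We use downward induction on $m$; the case $m=\ell$ is trivial. Let $P_i$ be the maximal subcubes of $P$ of generation at most $\ell$ with $|f_{P_i}-f_P|>4$. They are proper subcubes. Summing the $\BMO$ condition over the children of $P$ gives $\int_P|f-f_P|\le\mu(P)$, so $\sum_i\mu(P_i)\le\mu(P)/4$. By maximality and $|\Delta_jf|\le1$, we have $|f_{P_i}-f_P|\le5$. On the rest of $P$ we have $|g-f_P|\le4$. Hence
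\[
|g-f_P|\le5+\sum_i|g-f_{P_i}|\one_{P_i}\qquad\text{on }P.
\]
By induction, the right side has $L^2(P)$ norm at most $5\mu(P)^{1/2}+10(\mu(P)/4)^{1/2}=10\mu(P)^{1/2}$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Complements}\label{extra}

\subsection{Quadrants of finite measure}\label{finite}
If a quadrant $\Omega$ has finite measure, one adds $|\int_\Omega f|$ to the $H^1$ norm and $|f_\Omega|$ to the $\BMO$ norm. The proofs of \eqref{H1} and \eqref{carleson} are unchanged. For $f\in\BMO$, letting $P$ increase to $\Omega$ in \eqref{carleson} shows that $\sum_kT_kf$ converges in $L^2(\Omega)$. We use this sum on $\Omega$ in place of \eqref{def}. Each $T_kf$ has mean zero on $\Omega$, so in both spaces the added term vanishes for $Tf$. Thus Theorem~\ref{main} holds with the same constants.

\subsection{The order $\sqrt{r+1}$ is optimal}
Take Lebesgue measure and the standard dyadic system on $\R$. Let $I_k=[0,2^{-k})$, and let $\rho_j$ equal $1$ on the left half and $-1$ on the right half of each interval of $\D_j$. For $0\le k\le r$ put
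\[
u_k=2^r\one_{I_r}\rho_{k+r},\qquad v_k=2^k\one_{I_k}\rho_k,\qquad
K_k(x,y)=2^{-r}v_k(x)u_k(y),
\]
and let $K_k=0$ for all other $k$. This is a shift of complexity $(r,0)$ with $M=1$ and $Tu_k=v_k$. For $f=u_0+\dots+u_r$ we have
\[
\|f\|_{H^1}=\sqrt{r+1},\qquad
\|Tf\|_{H^1}\ge\int\max_k|v_k|=1+\frac r2.
\]
So the constant in (i) cannot be replaced by anything smaller than $\frac12\sqrt{r+1}$.

\subsection{Lipschitz spaces}
For $\alpha>0$ and $1\le q\le\infty$, put
\[
\|f\|_{\Lambda_q(\alpha)}=\sup_{P\in\D}\mu(P)^{-\alpha-1/q}\|f-f_{\widehat P}\|_{L^q(P)},\qquad
[f]_\alpha=\sup_{P\in\D}\mu(P)^{-\alpha}|f_P-f_{\widehat P}|.
\]
Theorem B of \cite{CW} says that $T$ is bounded on $\Lambda_q(\alpha)$ for $1<q<\infty$. Its proof uses the $L^q$ theorem of \cite{LMP}. The authors ask whether these spaces depend on $q$, and whether the result holds for $q=1$. The next theorem answers both questions without any $L^q$ theory. For John--Nirenberg inequalities for Lipschitz martingales in a more general setting, see \cite{HMW}.

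\begin{theorem}\label{lip}
Let $\alpha>0$ and $1\le q\le\infty$. Whether or not $\mu$ is balanced,
\[
[f]_\alpha\le\|f\|_{\Lambda_q(\alpha)}\le(1+2/\alpha)[f]_\alpha.
\]
Under the hypotheses of Theorem~\ref{main}, formula \eqref{def} defines a bounded operator on $\Lambda_q(\alpha)$.
\end{theorem}

Write $w(P)=\min\{\mu(P),\mu(\widehat P\setminus P)\}$.

\begin{lemma}\label{jumps}
Suppose that, for all $j\in\Z$, we have $e_j=\Delta_je_j$ and $|e_j|\le\mu(P)^\alpha$ on each $P\in\D_j$. Then on each $P\in\D_m$,
\[
|e_m|\le w(P)^\alpha,\qquad\sum_{j\ge m}|e_j|\le(1+2/\alpha)\mu(P)^\alpha.
\]
\end{lemma}

\begin{proof}
Put $t=\mu(\widehat P\setminus P)/\mu(P)$. Since $e_m$ is constant on $P$ and has mean zero on $\widehat P$, we have $\mu(P)|e_m|\le\mu(\widehat P\setminus P)^{1+\alpha}$ on $P$. Therefore $|e_m|\le\mu(P)^\alpha\min\{1,t\}^{1+\alpha}$ on $P$, which implies the first bound. Since $\min\{1,t\}\le2\log(1+t)\le\frac2\alpha((1+t)^\alpha-1)$, it also implies
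\[
|e_m|\le\frac2\alpha\big(\mu(\widehat P)^\alpha-\mu(P)^\alpha\big)\qquad\text{on }P.
\]
Apply this to each $e_j$, $j>m$, on the cube of $\D_j$ containing a given point of $P$. The sum telescopes, giving $\sum_{j>m}|e_j|\le\frac2\alpha\mu(P)^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lip}]
H\"older's inequality gives $[f]_\alpha\le\|f\|_{\Lambda_q(\alpha)}\le\|f\|_{\Lambda_\infty(\alpha)}$. For $P\in\D_m$ we have $f-f_{\widehat P}=\sum_{j\ge m}\Delta_jf$ in $L^1(P)$. So Lemma~\ref{jumps} proves the first assertion.

For the second, let $u_P$ be the $L^2$-normalization of
\[
\frac{\one_P}{\mu(P)}-\frac{\one_{\widehat P\setminus P}}{\mu(\widehat P\setminus P)}.
\]
The displayed function has $L^1$ norm $2$, supremum norm $1/w(P)$, and squared $L^2$ norm at most $2/w(P)$. So $\|u_P\|_1^2\ge2w(P)$ and $\|u_P\|_\infty^2\ge1/(2w(P))$.

Let $Q\in\D_k$, $P\in\D_{r+1}(Q)$ and $P'\in\D_{s+1}(Q)$. Expand $u_P$ in $\HH_{\widehat P}$ and $u_{P'}$ in $\HH_{\widehat{P'}}$. Each coefficient vector has $\ell^1$ norm at most $2^{n/2}$, so \eqref{chain} gives
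\[
\frac{w(P)}{w(P')}\le\|u_P\|_1^2\|u_{P'}\|_\infty^2\le A:=4^nB^{2(r+s+2)}.
\]
Now let $M=1$ and $[f]_\alpha\le1$. By \eqref{point} and the first bound of Lemma~\ref{jumps},
\[
|T_kf|\le\max_{P\in\D_{r+1}(Q)}w(P)^\alpha\le A^\alpha\mu(P')^\alpha\qquad\text{on }P'.
\]
So Lemma~\ref{jumps} applies to $e_{k+s+1}=A^{-\alpha}T_kf$. Its second bound shows that \eqref{def} converges boundedly on each cube. Hence \eqref{osc} holds, and the same bound gives $\|Tf\|_{\Lambda_\infty(\alpha)}\le(1+2/\alpha)A^\alpha$.
\end{proof}

\end{document}
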